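# The Chiral Phase Transition from String Theory beyond the Probe Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the holographic Nambu–Jona-Lasinio model, probe D8 branes restore chiral symmetry through a first order transition. With more than one flavor this does not determine the phase diagram, because $N_f+1$ patterns of symmetry breaking are degenerate at the critical temperature. We derive the leading interaction between the localized flavor branes, which lifts the degeneracy. It consists of three scalar variational problems, a gravitational contact term and the energy of the Romans mass. Explicit trial fields show that the free energy is strictly concave in the number of condensed flavors. Hence the transition does not split when backreaction is included. The result also holds in the deconfined Sakai–Sugimoto model.

## 1. Introduction

The D4/D8 system [1,2] gives a geometric description of chiral symmetry breaking. It contains $N_c$ D4 branes, together with $N_f$ D8 and $N_f$ anti-D8 branes a distance $L$ apart in $x^4$. The symmetry $U(N_f)\times U(N_f)$ breaks when the two stacks join in the bulk. Parnachev and Sahakyan [3], and Aharony, Sonnenschein and Yankielowicz [4], found that at strong coupling the branes disconnect in a first order transition at $T_c\approx0.154/L$. They treated the flavor branes as probes, as do later studies of the dynamics of this transition [5,6].

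For $N_f\ge2$ the probe approximation leaves the nature of the transition open. One can join $k$ pairs and let the other $N_f-k$ cross the horizon, which preserves
$$U(k)\times U(N_f-k)\times U(N_f-k).$$
The probe free energy is linear in $k$, so all these states are degenerate at $T_c$. An arbitrarily weak interaction then decides between them. A positive $k^2$ term would split the transition into $N_f$ transitions, and at large $N_f$ the condensate would vanish continuously over a range of temperatures. A negative term would leave a single jump. A similar degeneracy, lifted at the next order in $1/N_c$, was found in three-dimensional QCD in [7] and studied with branes in [8].

The existing calculations of backreaction do not fix this sign. Burrington, Kaplunovsky and Sonnenschein [9] treated localized straight or antipodal branes at zero temperature. Bigazzi and Cotrone [10] included temperature, but used smeared antipodal branes, which have no separate chiral transition.

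In this paper we determine the sign for localized, curved branes in the black D4 geometry. We work at strong coupling and to first order in the backreaction. We find that at the transition the free energy densities obey
$$
{\cal F}_k-{\cal F}_0>2\,k(N_f-k)\,\lambda^5T_c^9,\qquad 0<k<N_f, \tag{1.1}
$$
where $\lambda=g_sN_c$ and $\alpha'=1$. The partially broken states are therefore never preferred, and all flavors are restored together. The calculation is analytic up to a set of one-dimensional integrals, which we evaluate by hand using Beta functions.

Section 2 derives the interaction and bounds it. Section 3 discusses the result.

## 2. Interacting D8 branes at finite temperature

### 2.1 The degenerate states

We use the radial coordinate $y$ of [3]. The background is
$$
ds^2=\Big(\frac{2R}{y}\Big)^3\Big(f\,dt^2+dx_i^2+dx^2+\frac{dy^2}{f}+\frac{y^2}{4}d\Omega_4^2\Big),\qquad e^\Phi=g_s\Big(\frac{2R}{y}\Big)^{3/2}, \tag{2.1}
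$$
where $x=x^4$, $R^3=\pi\lambda$, $f=1-y^6/y_T^6$ and $y_T=3/2\pi T$. We set $y_T=1$ and define
$$
m=y^6,\quad D=5-2m,\quad dz=\frac{dy}{\sqrt f},\quad w=\frac{\sqrt f}{y^5},\quad W=\frac{\sqrt f}{y^8}. \tag{2.2}
$$
A prime denotes $\partial_z$. Gradients and arc length refer to the flat $(x,z)$ plane.

A brane along a curve in this plane has free energy density $\mu\int W\,ds$, and the bulk kinetic terms carry the weight $\gamma w$. Using $T_8=(2\pi)^{-8}$, $2\kappa_{10}^2=(2\pi)^7$ and ${\rm Vol}(S^4)=8\pi^2/3$, we have
$$
\mu=\frac{8N_c\lambda^3}{3\pi^2},\qquad \gamma=\frac{2N_c^2\lambda}{3\pi^2}. \tag{2.3}
$$

The straight branes lie at $x=\pm\ell$, with $\ell=L/2y_T$. The curved brane obeys $W\sin\theta=c$, where $\theta$ is its angle with the $z$ axis. On the half plane $x>0$ put $\xi=\ell-x$, and write the curve as $y=Y(\xi)$. It runs from $Y(0)=0$ to $Y(\ell)=y_*$, and satisfies
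$$
Z\equiv cY^8\frac{dY}{d\xi}=\sqrt{f(f-c^2Y^{16})}. \tag{2.4}
$$
Below, $\int d\xi$ runs over $(0,\ell)$, with functions of $y$ evaluated at $Y$.

Write the free energy of a curved brane minus that of a straight pair as $2\mu\Delta$. Integrating $d(y^{-7}\cos\theta)/ds$ along the curve gives
$$
7\Delta=1-c\int d\xi\,\frac{1+2m}{f}. \tag{2.5}
$$
The probe transition is at $\Delta=0$, where [3,4,11]
$$
y_*^2=0.73572,\qquad c=2.6477,\qquad \ell=0.1611 . \tag{2.6}
$$

Backreaction grows toward the boundary [9], so we place a cutoff at $y=\epsilon$. There we fix the brane positions and impose Dirichlet conditions on the bulk fields. We expand in $1/N_c$ first, and then take $\epsilon\to0$.

The state $k$ has the sources of $N_f$ straight pairs, plus $k$ times the difference
$$
\Theta^{ab}=W\,t^at^b\,(\delta_{\rm curved}-\delta_{\rm straight}),\qquad J=\Theta^{xx}+\Theta^{zz}. \tag{2.7}
$$
Here $t^a$ is the unit tangent. Let $\psi=c$ in the region between the curved brane and the boundary, and $\psi=0$ elsewhere. The embedding equations imply
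$$
\Theta^{xz}=\psi_x,\qquad \Theta^{xx}=-\psi',\qquad \partial_x\Theta^{xz}+\partial_z\Theta^{zz}=\frac{W'}{W}J. \tag{2.8}
$$

The probe action is stationary, so the displacement of the branes does not contribute to the leading correction. That correction is the interaction energy of the unperturbed sources. Restoring $y_T$, we write
$$
{\cal F}_k-{\cal F}_0=\frac{16}{3\pi^2}\left[k\,\frac{N_c\lambda^3}{y_T^7}\,(\Delta+\dots)+k^2\,\frac{\lambda^5}{y_T^9}\,{\cal E}\right]. \tag{2.9}
$$
The dots are independent of $k$ and only move the transition temperature. The number ${\cal E}$ is the self-energy of the difference configuration on the half plane, in units of $\mu^2/4\gamma$.

### 2.2 The interaction energy

**The Romans mass.** Let $\Omega=\{0<\xi<\ell,\ Y<y<1\}$ be the region between the curved brane, the straight brane and the horizon. The Romans mass $F_{(0)}$, in units of $2\kappa_{10}^2T_8$, equals $N_f-k$ in $\Omega$. Elsewhere on the half plane it is independent of $k$. Its action $\int\!\sqrt g\,F_{(0)}^2/4\kappa_{10}^2$ therefore contributes $2V$ to ${\cal E}$, where
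$$
V=\int_\Omega dx\,dz\,\frac{W^2}{w}=\frac1{10}\int d\xi\,(Y^{-10}-1). \tag{2.10}
$$
This term favors splitting.

The Romans mass enters the metric and dilaton equations quadratically. Their linear response is thus that of massless IIA supergravity, and we may use eleven-dimensional variables. The sources excite only the $SO(5)$ singlet fields of the $AdS_7\times S^4$ black brane:
$$
ds_{11}^2\propto e^{-8b/5}ds_7^2+\tfrac14e^{2b}d\Omega_4^2,
$$
$$
y^2ds_7^2=f\,dt^2+(1+\nu)^2dz^2+e^{2\zeta}\big[(dx+n\,dz)^2+e^{-2\alpha}dx_i^2+e^{6\alpha}dx_{11}^2\big]. \tag{2.11}
$$
All perturbations depend on $(x,z)$, and the two coordinate freedoms have been used to fix $g_{tt}$ and $g_{xx}$.

In these variables the DBI density is the nine-dimensional volume element times the cube of the radius of the $x_{11}$ circle. It equals
$$
We^{6\zeta+6\alpha-12b/5}\sqrt{(1+\nu)^2dz^2+e^{2\zeta}(dx+n\,dz)^2}. \tag{2.12}
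$$
We measure the fields in units of $k\mu/\gamma$ and the action in units of $k^2\mu^2/\gamma$. The contribution to ${\cal E}$ is then four times the on-shell action on the half plane.

**The fields $\alpha$ and $b$.** These decouple at quadratic order. The curvature and flux of the sphere give $b$ the potential $-48e^{-18b/5}+18e^{-48b/5}$, and its kinetic coefficient is $36/5$. The action densities are
$$
12w|\nabla\alpha|^2+6\alpha J,\qquad \frac{36}{5}w\Big(|\nabla b|^2+\frac{72b^2}{y^2}\Big)-\frac{12}{5}bJ. \tag{2.13}
$$

**The field $\zeta$.** Here we must solve the constraints, as in cosmological perturbation theory [12]. Define
$$
a=\frac{\sqrt f}{y},\quad P=-\frac{w'}w=\frac{D}{y\sqrt f},\quad h=P-4a,\quad H=-a+\zeta'-n\zeta_x .
$$
In radial ADM form, the Einstein action including the Gibbons–Hawking term is $-\int{\cal L}\,dx\,dz-6\int_{y=1}e^{5\zeta}dx$. The last term is the horizon entropy, and
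$$
{\cal L}=we^{5\zeta}\left\{(1+\nu)\Big[\frac{30}{y^2}-e^{-2\zeta}(8\zeta_{xx}+12\zeta_x^2)\Big]+\frac{20H^2-10hH-2n_x(4H-h)}{1+\nu}\right\}.
$$
At second order the terms $w(750\zeta^2/y^2-50P\zeta\zeta')$ equal $-25(wP\zeta^2)'$. They cancel the horizon term, since $wP=3$ at $y=1$. Up to total $x$ derivatives, what remains is
$$
{\cal L}_2=w\Big[12\zeta_x^2+20\zeta'^2-8\nu\zeta_{xx}+\frac{30\nu^2}{y^2}+10P\nu\zeta'-2n_x(P\nu+4\zeta')\Big]. \tag{2.14}
$$

By (2.12), the action density with sources is
$$-{\cal L}_2+\zeta(6J+\Theta^{xx})+\nu\Theta^{zz}+n\Theta^{xz}.$$
Varying $n$ and using (2.8) gives
$$
\nu=\frac1P\Big(\frac{\psi}{2w}-4\zeta'\Big). \tag{2.15}
$$
This vanishes at the horizon, so there is no conical singularity.

We now substitute (2.15) back. With $\sigma=(1+2m)/D$, the identities needed are
$$
1-4\Big(\frac1P\Big)'=5\sigma^2,\qquad 1-\frac{24f}{D^2}=\sigma^2,\qquad \frac{W'}{W}=-\frac{8-5m}{D}P .
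$$
Integration by parts leaves no boundary terms, because $\zeta$ vanishes at the cutoff, while $w/P$, $W/P$ and $\psi$ vanish at the horizon.

The terms quadratic in $\zeta$ become $20\sigma^2w|\nabla\zeta|^2$. The linear terms are
$$
-\frac4P(\Theta^{xz}\zeta_x+\Theta^{zz}\zeta')-5\sigma^2\psi\zeta'+\zeta(6J+\Theta^{xx})
\ \simeq\ \zeta\big[(3\sigma-5\sigma^2)J+(5\sigma^2)'\psi\big], \tag{2.16}
$$
where $\simeq$ denotes integration by parts using (2.8). The terms without $\zeta$ are
$$
\frac{\psi\,\Theta^{zz}}{2wP}-\frac{15\,\psi^2}{2wy^2P^2}. \tag{2.17}
$$

On the curved brane $\psi$ takes its mean value $c/2$. To see this, thicken the brane into a narrow family of its $x$ translates. This preserves (2.8) and makes $\psi\Theta^{zz}$ proportional to $|\partial_x\psi^2|/2$.

Now use $W\,ds=W^2d\xi/c$, together with $1/wP=m/D$ and $(1/wP)'=30/(wy^2P^2)$. Four times the integral of (2.17) is then
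$$
C=\int d\xi\,(W^2-2c^2)\,\frac mD . \tag{2.18}
$$

**The result.** For functions on the half plane, with measure $dx\,dz$, define
$$
\langle u,v\rangle=\int w\,\nabla u\cdot\nabla v,\qquad [u,v]=72\int\frac{w\,uv}{y^2},\qquad J(u)=\int Ju,
$$
$$
\Lambda(u)=\int\Big(\frac{6m}{D}J-\frac{60m'}{D^2}\psi\Big)u,\qquad N(u,v)=72\int\frac{m'\,uv}{D^2}.
$$
From these we form the functionals
$$
\begin{aligned}
A_1[\phi]&=V+\langle\phi,\phi\rangle-2J(\phi),\\
A_2[\phi]&=A_1[\phi]+[\phi,\phi],\\
A_3[\phi]&=A_1[\phi]+2\Lambda(\phi)-N(\phi,\phi).
\end{aligned} \tag{2.19}
$$
Set $\phi_1=-4\alpha$, $\phi_2=6b$ and $\phi_3=-20\sigma\zeta$, and note that $(w\sigma')'/\sigma=-72m'/D^2$. The three fields then contribute $3(A_1-V)$, $\frac45(A_2-V)$ and $\frac15(A_3-V)$. Adding $2V+C$, we obtain
$$
\boxed{\ {\cal E}=3\min A_1+\tfrac45\min A_2+\tfrac15\min A_3-Q\ } \tag{2.20}
$$
with
$$
Q=2V-C=\int d\xi\,\Big(\frac{3}{5Y^4D}+\frac{2c^2m}{D}-\frac15\Big). \tag{2.21}
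$$
The stationary points are minima, because the quadratic terms in (2.13) and $20\sigma^2w|\nabla\zeta|^2$ are positive. Consequently *any* trial fields give an upper bound on ${\cal E}$.

There are two checks on (2.20).

First, near the boundary the two stacks are almost parallel, and each contribution diverges as $V\sim1/\epsilon$. The Romans mass gives $2V$, the contact term gives $2V$, and the scalars give $-(3+\frac45+\frac15)V$. The sum vanishes, as the no-force condition for parallel D8 branes requires.

Second, the Euclidean black brane is also Witten's confining geometry, so the three radial operators must reproduce known glueball towers. On the function $y^6$ their Rayleigh quotients are $24$, $120$ and $7.79$. These lie just above the lowest eigenvalues $22.10$, $115.6$ and $7.31$ found in [13].

### 2.3 The sign of the interaction

We use three functions supported in $0<\xi<\ell$,
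$$
u_0=y^6\min(1,Y/y)^9,\quad u_1=y^{12}\min(1,Y/y)^9,\quad u_2=y^{12}\min(1,Y/y)^{15},
$$
and two that extend outside the branes,
$$
v_1=y^6e^{\kappa\min(\xi,0)},\qquad v_2=y^{12}e^{\kappa\min(\xi,0)} .
$$
All five are continuous. The trial fields are
$$
\begin{aligned}
\phi_1&=\tfrac c9u_0-0.2\,u_1+0.3\,u_2-0.12\,v_1, &&\kappa=5,\\
\phi_2&=\tfrac c9u_0-0.18\,v_1+0.12\,v_2, &&\kappa=12,\\
\phi_3&=\tfrac c9u_0-0.2\,u_1+0.2\,v_1, &&\kappa=3.
\end{aligned} \tag{2.22}
$$

The common first term is fixed by the ultraviolet behavior. Near the boundary the divergent pieces of each $A_i$ combine into
$$
\int_\Omega w\,(\partial_\xi\phi-y^{-3})^2-2\int_{\rm curved}ds\,W(1-\cos\theta)\,\phi . \tag{2.23}
$$
In $\Omega$ we have $\partial_\xi(cu_0/9)=Zy^{-3}$, with $Z=1+O(Y^6)$, while $\theta=O(y^8)$. So (2.23) converges for the fields (2.22).

At finite cutoff the Dirichlet condition is met by replacing $\min(y,Y)^j$ with $\min(y,Y)^j-\epsilon^j$ in the $u$'s, and $y^j$ with $y^j-\epsilon^j$ in the $v$'s. In the form (2.23) the limit $\epsilon\to0$ follows by dominated convergence. Since the total converges, we may evaluate it at $\epsilon=0$ by taking the finite part of each term.

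The $y$ integrals are elementary. They leave the moments
$$
I_p=\int d\xi\,Y^p,\qquad K_p=-\frac{dI_p}{dp},
$$
$$
M_p=\int d\xi\,Z^2Y^p=I_p-2I_{p+6}+I_{p+12}-c^2(I_{p+16}-I_{p+22}).
$$
The only divergent $I_p$ that occurs is $I_{-10}$. Integrating $d(Z/Y)/d\xi$ gives its finite part exactly:
$$
I_{-10}=-4I_{-4}+5I_2-c^2(7I_6-10I_{12}). \tag{2.24}
$$

To evaluate the moments, put $\eta=Y/y_*$, $r=\eta^6$ and $m_*=y_*^6$. Then (2.4) reads
$$
d\xi=y_*\sqrt{1-m_*}\,\frac{G\,\eta^8d\eta}{\sqrt{1-\eta^{16}}},\qquad
G^{-2}=(1-m_*r)\Big(1-m_*\frac{r-r^{8/3}}{1-r^{8/3}}\Big).
$$
The function $G$ rises almost linearly from $1$ to $1.4874$. To within $2\times10^{-4}$ it equals
$$
\sum_jG_jr^j=1+0.403\,r+0.0975\,r^2-0.071\,r^3+0.058\,r^4. \tag{2.25}
$$
At $r=0,0.1,\dots,1$, the difference between $G$ and (2.25), in units of $10^{-5}$, is $0,-15,-9,-3,-3,-5,-5,-2,2,2,-7$. With this polynomial,
$$
I_p=\frac{y_*^{p+1}\sqrt{1-m_*}}{16}\sum_{j=0}^4G_j\,B\Big(\frac{p+9+6j}{16},\frac12\Big). \tag{2.26}
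$$
The values of (2.26) are as follows.

| $p$ | $I_p$ | $p$ | $I_p$ | $p$ | $I_p$ |
|---|---|---|---|---|---|
| −4 | 0.429682 | 12 | 0.015808 | 22 | 0.002766 |
| 0 | 0.161105 | 14 | 0.011072 | 24 | 0.001969 |
| 2 | 0.105330 | 15 | 0.009282 | 26 | 0.001405 |
| 6 | 0.047779 | 16 | 0.007789 | 28 | 0.001004 |
| 8 | 0.032787 | 18 | 0.005500 | 30 | 0.000718 |
| 9 | 0.027251 | 20 | 0.003895 | 34 | 0.000370 |

We also obtain $I_{-10}=-2.42847$, $K_{18}=0.000952$, $K_{24}=0.000334$, and
$$
(M_{-10},M_{-4},M_0,M_2,M_6,M_{12})=(-3.40662,\ 0.17955,\ 0.04615,\ 0.02608,\ 0.00931,\ 0.00233).
$$
As a check, $I_0$ reproduces $\ell$. Moreover $c\,(I_0+3I_6+3I_{12}+\dots)=1.0000$, as (2.5) requires at the transition.

The common term in (2.22) gives
$$
A_1[\tfrac c9u_0]=\frac{I_{-10}-I_0+M_{-10}-M_0}{10}-\frac29(I_{-10}-I_{-4})+\frac{c^2}{108}(9I_6-6I_{12}+I_{18})=0.0530 .
$$
The other entries needed for $A_1$ and $A_2$ are:

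| entry | expression | value |
|---|---|---|
| $J(u_1)=J(u_2)$ | $(I_{-4}-I_2)/c$ | 0.1225 |
| $J(v_1)$ | $1+(I_{-10}-I_{-4})/c$ | −0.0795 |
| $J(v_2)$ | $J(u_1)-\frac15$ | −0.0775 |
| $\langle u_0,u_1\rangle$ | $\frac{81}{4c^2}(M_{-4}-M_0)+\frac92I_{12}-\frac52I_{18}+9K_{18}$ | 0.4513 |
| $\langle u_0,u_2\rangle$ | $\frac{27}{2c^2}(M_{-4}-M_6)+\frac{27}4I_{12}-\frac{11}2I_{18}+\frac34I_{24}$ | 0.4058 |
| $\langle u_1,u_1\rangle$ | $\frac{81}{2c^2}(M_0-M_2)+\frac{13}2I_{18}-\frac92I_{24}+9K_{18}$ | 0.1514 |
| $\langle u_1,u_2\rangle$ | $\frac{135}{4c^2}(M_2-M_6)+\frac{13}2I_{18}-\frac92I_{24}+9K_{24}$ | 0.1106 |
| $\langle u_2,u_2\rangle$ | $\frac{45}{2c^2}(M_2-M_{12})+\frac{35}4I_{18}-\frac{15}2I_{24}+\frac34I_{30}$ | 0.1101 |
| $\langle u_0,v_1\rangle$ | $12I_9-9I_{12}$ | 0.1847 |
| $\langle u_1,v_1\rangle$ | $4I_9-2I_{18}$ | 0.0980 |
| $\langle u_2,v_1\rangle$ | $12I_{15}-10I_{18}$ | 0.0564 |
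| $\langle u_0,v_2\rangle$ | $18I_{12}-8I_9-8I_{18}$ | 0.0225 |
| $[u_0,u_0]$ | $18I_6-6I_{18}$ | 0.8270 |
| $[u_0,v_1]$ | $36I_6-24I_9$ | 1.0660 |
| $[u_0,v_2]$ | $24I_9-18I_{12}$ | 0.3695 |

With $\ell_\kappa=\ell+1/(2\kappa)$, the remaining ones are
$$
\langle v_i,v_j\rangle=\ell_\kappa\begin{pmatrix}3&2\\2&2\end{pmatrix}+\kappa\begin{pmatrix}1/16&1/28\\1/28&1/40\end{pmatrix},\qquad
[v_i,v_j]=\ell_\kappa\begin{pmatrix}12&6\\6&4\end{pmatrix}.
$$

For $A_3$ and $Q$ we expand $1/D$ in powers of $2m/5$, which is below $0.16$ on the curve. Let $g_j(m)=\int_0^m m^j\,dm/D^2$. Then:

| entry | expression | value |
|---|---|---|
| $\Lambda(u_0)$ | $\int d\xi\,[6fY^{-4}/(cD)-60c\,g_1]$ | 0.1007 |
| $\Lambda(u_1)$ | $\int d\xi\,[6fY^{2}/(cD)-60c\,g_2]$ | 0.0227 |
| $\Lambda(v_1)$ | $\Lambda(u_0)-6\int_0^1y^4dy/D$ | −0.1992 |
| $N(u_0,v_1)$ | $72\int d\xi\,[g_2+Y^9(g_{1/2}(1)-g_{1/2})]$ | 0.0897 |
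| $N(u_1,v_1)$ | $72\int d\xi\,[g_3+Y^9(g_{3/2}(1)-g_{3/2})]$ | 0.0630 |
| $N(v_1,v_1)$ | $72\,\ell_\kappa\,g_2(1)$ at $\kappa=3$ | 0.6640 |

We now insert (2.22). In the first two lines below we display the common term, followed by the terms linear and quadratic in the other coefficients. In the third line we display $A_1$, $2\Lambda$ and $-N$. There we drop the part of $-N$ that is quadratic in the $u$'s, which is negative.
$$
\begin{aligned}
A_1[\phi_1]&=0.0530-0.0381+0.0191=0.0340,\\
A_2[\phi_2]&=0.1246-0.1148+0.0561=0.0659,\\
A_3[\phi_3]&\le0.1475-0.0296-0.0321\simeq0.0859,\\
Q&=0.0573+0.1546-0.0322=0.1797 .
\end{aligned} \tag{2.27}
$$
Equation (2.20) then gives
$$
{\cal E}\le0.1021+0.0527+0.0172-0.1797=-0.0077 . \tag{2.28}
$$

This involves a cancellation, so the accuracy of the integrals matters. After using (2.24), the right side is a sum of explicit constants and of integrals whose integrands have a definite sign. The absolute values of these integrals add up to less than $4$. Since $G\ge1$, the replacement (2.25) changes the sum by less than $8\times10^{-4}$. Rounding, including that of $y_*$, contributes about $10^{-3}$ at most. The choice of trial fields introduces no error, because the true minima can only be lower. We conclude that
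$$
{\cal E}<-0.005\qquad\text{at }T=T_c . \tag{2.29}
$$

The phase structure follows. Away from $T_c$ the probe term in (2.9) dominates and selects $k=0$ or $k=N_f$. Near $T_c$ the free energy is strictly concave in $k$, so its minimum is again at an endpoint. There is therefore one transition, at ${\cal F}_{N_f}={\cal F}_0$, and its latent heat is to leading order $N_f$ times that of a single probe. At this temperature
$$
{\cal F}_k-{\cal F}_0=\frac{16}{3\pi^2}\Big(\frac{2\pi}{3}\Big)^9|{\cal E}|\;k(N_f-k)\,\lambda^5T_c^9 . \tag{2.30}
$$
The numerical factor multiplying $|{\cal E}|$ is $419$, and (1.1) follows.

### 2.4 Compact $x^4$

Suppose that $x^4$ has radius $R_4$. The chiral transition occurs in the black brane phase when $L<0.97R_4$ [4].

On a circle, the zero mode of $g_{xx}$ cannot be gauged away. We include it by multiplying $g_{xx}$ by $e^{2\chi(z)}$, with $\chi=0$ at the cutoff. This adds $-[wP(10\chi\zeta+\chi^2)]'$ to ${\cal L}_2$, which cancels against the horizon term, now $6e^{5\zeta+\chi}$. Its only other effect, in both (2.14) and the source, is to replace $n_x$ by $n_x-\chi'$. Varying $\chi$ thus supplies the zero mode of (2.15), and (2.20) holds on the half circle.

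Restricting the trial fields to the half circle removes part of their exponential tails. The energy of a tail, integrated over $z$, is positive at every $x$. Removing it lowers each $A_i$, so (2.29) and (1.1) hold for every such radius.

## 3. Discussion

The first order transition of [3,4] survives the leading flavor backreaction for every $N_f\ge2$, and no phase with partially broken chiral symmetry intervenes. The sign depends on the geometry in detail. The contributions of the Romans mass, the metric and the dilaton cancel for parallel branes, and (2.20) is the finite remainder left by the bend and the horizon.

The calculation applies for $\lambda\gg L$, with $\lambda^2N_f/N_c$ small compared with the square of the cutoff length. This includes fixed $N_f$ at large $N_c$, and sufficiently small fixed $N_f/N_c$. The effects we have omitted do not compete with (2.30):

- Higher derivative corrections to the disk action are single traces, and hence linear in $k$.
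- String corrections to the exchange are suppressed by powers of $L/\lambda$.
- Loops of light brane fields contribute at order $T^4$, while (2.30) is of order $(\lambda T)^5T^4$.

We have compared the homogeneous, $SO(5)$ invariant states that are degenerate in the probe limit, and we have bounded ${\cal E}$ rather than found its value. We have not computed the shift of $T_c$. It comes from the term linear in $k$, which has power divergences and requires a renormalization of the boundary data.

It would be interesting to repeat the analysis with a chemical potential or a magnetic field. The branes then source further bulk fields. Since the competing terms in (2.28) are comparable, the transition might split in part of that phase diagram.

## References

1. T. Sakai and S. Sugimoto, "Low energy hadron physics in holographic QCD," hep-th/0412141.
2. E. Antonyan, J. A. Harvey, S. Jensen and D. Kutasov, "NJL and QCD from string theory," hep-th/0604017.
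3. A. Parnachev and D. A. Sahakyan, "Chiral phase transition from string theory," hep-th/0604173.
4. O. Aharony, J. Sonnenschein and S. Yankielowicz, "A holographic model of deconfinement and chiral symmetry restoration," hep-th/0604161.
5. F. Bigazzi, A. Caddeo, A. L. Cotrone and A. Paredes, "Fate of false vacua in holographic first-order phase transitions," arXiv:2008.02579.
6. F. Bigazzi, A. L. Cotrone, N. Pinzani-Fokeeva and T. Trabocchi, "Bubble wall velocity and nucleation rates in inverse holographic phase transitions," arXiv:2606.19166.
7. A. Armoni, T. T. Dumitrescu, G. Festuccia and Z. Komargodski, "Metastable vacua in large-N QCD$_3$," arXiv:1905.01797.
8. R. Argurio, A. Armoni, M. Bertolini, F. Mignosa and P. Niro, "Vacuum structure of large N QCD$_3$ from holography," arXiv:2006.01755.
9. B. A. Burrington, V. S. Kaplunovsky and J. Sonnenschein, "Localized backreacted flavor branes in holographic QCD," arXiv:0708.1234.
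10. F. Bigazzi and A. L. Cotrone, "Holographic QCD with dynamical flavors," arXiv:1410.2443.
11. O. Mintakevich and J. Sonnenschein, "On the spectra of scalar mesons from HQCD models," arXiv:0806.0152.
12. J. Maldacena, "Non-Gaussian features of primordial fluctuations in single field inflationary models," astro-ph/0210603.
13. R. C. Brower, S. D. Mathur and C.-I. Tan, "Glueball spectrum for QCD from AdS supergravity duality," hep-th/0003115.
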